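\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{question}{Question}
\newtheorem{fact}{Fact}
\newcommand{\tod}{\trianglelefteq_3}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[Which of two patterns occurs more often?]{Which of two patterns occurs more often in 132-avoiding permutations?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\'ona proved that among the patterns of length $k$ that occur in 132-avoiding permutations, the increasing one is the rarest and the decreasing one is the most frequent. Aisbett extended this to the refinement order on a partition attached to the pattern. We extend it to third-order dominance. As $k$ grows, refinement compares a vanishing fraction of all pairs of patterns, our order compares more than two thirds, and at most three quarters are comparable at all. We also give a criterion that is necessary and sufficient for almost all pairs, and we show that it fails for some.
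\end{abstract}

\maketitle

\section{Introduction}
A \emph{copy} of the pattern $q=q_1q_2\cdots q_k$ in a permutation $p$ is a subsequence of $k$ entries of $p$ that compare to each other as the entries of $q$ do. A permutation with no copy of $q$ \emph{avoids} $q$. For instance, 3412 has four copies of 21 and avoids 132.

J. Cooper asked how often one pattern occurs in the permutations that avoid another. Let $t_n(q)$ be the total number of copies of $q$ in the 132-avoiding permutations of length $n$. From now on, all patterns are assumed to avoid 132. B\'ona \cite{bona} proved that
\begin{equation}\label{bona}
t_n(12\cdots k)\leq t_n(q)\leq t_n(k\cdots 21)
\end{equation}
for all $n$ and all $q$ of length $k$. For two patterns of the same length, write $q\preceq q'$ if $t_n(q)\leq t_n(q')$ for all $n$. Then (\ref{bona}) identifies the bottom and the top of $\preceq$, and the problem is to describe the rest.

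Rudolph \cite{rudolph}, extending \cite{surprising}, attached a partition $\lambda(q)$ of $k$ to $q$ and showed that it determines the numbers $t_n(q)$. Chua and Sankar \cite{chua} proved the converse. Rudolph conjectured that $q\preceq q'$ if and only if $\lambda(q)$ refines $\lambda(q')$. Aisbett \cite{aisbett} proved the ``if'' part, which she also credits to unpublished work of Rudolph, and disproved the ``only if'' part. Janson \cite{janson} found the asymptotics of $t_n(q)$ for fixed $q$. Section 9 of the arXiv version of his paper also states an extension of (\ref{bona}) to a partial order on patterns.

Our main result, Theorem \ref{main}, is that $q\preceq q'$ whenever $\lambda=\lambda(q)$ and $\mu=\lambda(q')$ satisfy
\[\sum_i\bigl(\lambda_i^2-(\lambda_i-R)_+^2\bigr)\leq \sum_i\bigl(\mu_i^2-(\mu_i-R)_+^2\bigr)\qquad\text{for all real }R\geq 0,\]
where $a_+=\max(a,0)$. This covers the refinement order and the dominance order. We will see in Theorem \ref{random} that for large $k$, those two orders compare almost no pairs of patterns, while Theorem \ref{main} accounts for more than 90 percent of all pairs with $q\preceq q'$. We then show that a single polynomial inequality determines $\preceq$ for almost all pairs. That inequality does not suffice for all pairs. The counterexamples also show that two patterns can overtake each other any number of times as $n$ grows, a strong negative answer to Question 2 of \cite{bona}.

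\section{Preliminaries}
A 132-avoiding permutation of length $n\geq 1$ has the form $p=p'np''$, where every entry of $p'$ exceeds every entry of $p''$. We define its plane forest recursively. The first tree has root $n$, with the forest of $p'$ below it, and the other trees form the forest of $p''$. Joining all roots to a new root gives a bijection onto the plane trees with $n$ edges.

The entries of $p$ are the non-root vertices in postorder, and two entries are in increasing order exactly when the first is a descendant of the second. So a set of entries is a copy of $q$ exactly when these vertices and the root, with their inherited ancestor relation and left-to-right order, form the tree of $q$.

\begin{definition}
The \emph{type} $\lambda(q)$ is the partition formed by the positive outdegrees in the tree of $q$.
\end{definition}

This is the spine structure of \cite{rudolph}, the spines being the sets of siblings. Every partition is the type of some pattern.

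\begin{example}
The patterns $12\cdots k$ and $k\cdots 21$ have types $(1^k)$ and $(k)$, and $6573241$ has type $(3,2,2)$.
\end{example}

For power series, $G\leq H$ means that $H-G$ has non-negative coefficients. Let $C=\sum_n C_nx^n=1+xC^2$ be the Catalan series, and set
\[T_q=\sum_n t_n(q)x^n,\qquad u=C-1,\qquad F=\frac{xC}{1-2xC}=\frac{u}{1-u}.\]
For integers $d\geq0$ and partitions $\lambda$, define the polynomials
\begin{equation}\label{sd}
s_d(y)=\sum_{j\geq 0}\frac{y^j}{j!(j+1)!}\prod_{i=0}^{j-1}\bigl(d(d-1)-i(i+1)\bigr),\qquad s_\lambda=\prod_i s_{\lambda_i}.
\end{equation}
So $s_0=s_1=1$, $s_2=1+y$, $s_3=(1+y)(1+2y)$, and $s_4=(1+y)(1+5y+5y^2)$. A factorization of the following kind underlies \cite{chua}. We include a proof.

\begin{proposition}\label{product}
If $q$ has length $k$ and type $\lambda$, then $T_q=CF^ks_\lambda(F)$.
\end{proposition}

\begin{proof}
Let $W_d$ count, by edges, the plane trees with $d$ marked non-root leaves. Cut a tree at the vertices of a copy of $q$. We get one piece for each vertex of the tree of $q$, and a vertex of outdegree $d$ receives an arbitrary tree with $d$ marked leaves. Hence $T_q$ is the product of the series $W_d$ over these $k+1$ vertices. In particular, the decreasing pattern of length $d$ has the series $D_d=W_dC^d$. As the outdegrees sum to $k$, we get $T_q=C\prod_i(D_{\lambda_i}/C)$.

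Splitting a permutation at its largest entry gives the recurrence
\[(1-2xC)D_d=xCD_{d-1}+x\sum_{j=1}^{d-1}D_jD_{d-j},\qquad D_0=C,\]
of \cite[Section 4]{bona}. So $S=\sum_{d\geq1}z^dD_d/(CF^d)$ satisfies $S=z+zS+FS^2$, and therefore $S=\sum_jC_jF^jz^{j+1}(1-z)^{-2j-1}$. The coefficient of $z^d$ is $\sum_jC_j\binom{d-1+j}{2j}F^j=s_d(F)$.
\end{proof}

We need two properties of $s_d$, both read off from (\ref{sd}). First, we have $(1+y)(ys_d)''=d(d-1)s_d$. So $Y(u)=s_d(u/(1-u))$ satisfies
\begin{equation}\label{ode}
(u^2Y')'=A\,\frac{u}{(1-u)^2}\,Y,\qquad Y(0)=1,
\end{equation}
with $A=d(d-1)$. Second, for $d\geq2$, the polynomial $(d-1)!\,ys_d(y)$ is the $(d-2)$nd derivative of $(y+y^2)^{d-1}$. By Rolle's theorem, its roots lie in $[-1,0]$, so
\begin{equation}\label{roots}
s_d(y)=\prod_{i=1}^{d-1}(1+\rho_iy),\qquad \rho_i\geq 1,\qquad \sum_i\rho_i=\binom d2.
\end{equation}

\section{Third-Order Dominance}

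\begin{definition}
Let $f_R(a)=a^2-(a-R)_+^2$. For finite sequences $\lambda$ and $\mu$ of non-negative real numbers, we write $\lambda\tod\mu$ if $\sum_if_R(\lambda_i)\leq\sum_if_R(\mu_i)$ for all real $R\geq0$.
\end{definition}

This is a form of third-degree stochastic dominance \cite{whitmore}. The goal of this section is the following theorem.

\begin{theorem}\label{main}
Let $q$ and $q'$ be patterns of the same length. If $\lambda(q)\tod\lambda(q')$, then $t_n(q)\leq t_n(q')$ for all $n$.
\end{theorem}

Since $f_R$ is convex and $f_R(0)=0$, we have $\lambda\tod\mu$ whenever $\mu$ dominates $\lambda$, and in particular whenever $\lambda$ refines $\mu$. So Theorem \ref{main} contains (\ref{bona}) and Aisbett's theorem. The case of dominance can also be deduced from Proposition \ref{product} and the strong $q$-log-convexity of the Narayana polynomials \cite{chen}. A relation such as $(5,2,2)\tod(4,4,1)$ is of a different nature, since these two partitions are incomparable in dominance.

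The plan of the proof is to let the parts be real numbers, and to deform one type into the other by four kinds of continuous moves, none of which decreases any coefficient.

\subsection{A formula with real parameters}
We work with power series in $v$, where $u=v^2$, and we write $\theta=v\frac{d}{dv}$.

\begin{definition}
A square matrix $A$ of power series is \emph{cooperative} if $A-A(0)\geq 0$, and $A(0)$ has non-negative off-diagonal entries and non-positive row sums.
\end{definition}

\begin{proposition}\label{coop}
Let $A$ be cooperative, and let the vectors $X$ and $S$ of power series satisfy $\theta X=AX+S$. If $S\geq0$ and $X(0)\geq0$, then $X\geq0$.
\end{proposition}

\begin{proof}
Let $X_j$ be the coefficient of $v^j$ in $X$, where $j\geq1$, and assume that the earlier coefficients are non-negative. Then $jX_j-A(0)X_j\geq0$. If the smallest coordinate of $X_j$ were negative, the same coordinate of $A(0)X_j$ would be non-negative, a contradiction.
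\end{proof}

The same argument shows that $jI-A(0)$ is invertible for $j\geq1$. So a solution is determined by $X(0)$, and a solution with $X(0)=0$ exists if $S(0)=0$.

Set $m=2v/(1-v^2)$, so that $m^2/4=F+F^2$. Define $\zeta$, $h$ and $g$ by
\[(\theta+2)\zeta=\zeta^2+F+F^2,\quad \zeta(0)=0;\qquad \theta h=\zeta h,\quad h(0)=1;\qquad g=2(F-\zeta).\]
These are series in $u$. Since $(\theta+2)F=4F+2F^2\geq F^2+F+F^2$, induction on the coefficients gives $0\leq\zeta\leq F$. Hence $h\geq0$ and $g\geq0$.

For real $a\geq0$, define $\varphi_a$ and $\psi_a$ by the cooperative system
\begin{equation}\label{one}
\theta\varphi_a=am\psi_a+g\varphi_a,\qquad\theta\psi_a=am\varphi_a-3\psi_a,
\end{equation}
with $\varphi_a(0)=1$ and $\psi_a(0)=0$. Their coefficients are non-negative, and are polynomials in $a$.

\begin{lemma}\label{gauge}
Let $q$ have length $k$ and type $\lambda$, and pad $\lambda$ with zeros to $k$ parts. Then
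\[T_q=Cu^kh^k\prod_{i=1}^k\varphi_{|\lambda_i-1/2|}.\]
\end{lemma}

\begin{proof}
Let $Y=s_d(F)$ and $a=|d-1/2|$. By Proposition \ref{product}, it suffices to show that $Y/(1-u)=h\varphi_a$. Equation (\ref{ode}) says that $\theta(\theta+2)Y=(a^2-1/4)m^2Y$. By the definition of $\zeta$, the series $\hat\varphi=hY$ then satisfies
\[\theta^2\hat\varphi+(2-2\zeta)\theta\hat\varphi=a^2m^2\hat\varphi.\]
Put $\hat\psi=\theta\hat\varphi/(am)$, a series with no constant term. As $\theta m=(1+2F)m$, we get $\theta\hat\psi=am\hat\varphi-(3+g)\hat\psi$. Finally, $G=h^{-2}(1-u)^{-1}$ satisfies $\theta G=gG$, so $(G\hat\varphi,G\hat\psi)$ solves (\ref{one}).
\end{proof}

\subsection{Four moves}

\begin{lemma}\label{moves}
No coefficient of a product of series $\varphi_a$ with positive parameters decreases during any of the following continuous moves.
\begin{enumerate}
\item[(M1)] One parameter increases.
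\item[(M2)] Two parameters $a\geq b$ move apart, with $a+b$ fixed.
\item[(M3)] Two parameters $a>b$ move towards each other, with $a^2+b^2$ fixed.
\item[(M4)] Of three parameters $a_1\leq a_2<a_3$, the largest decreases, while their sum and the sum of their squares are fixed.
\end{enumerate}
\end{lemma}

\begin{proof}
We can ignore the factors that do not move. For the first three moves we use the following observation. Let $X\geq 0$ solve a cooperative system $\theta X=AX$, where $A$ depends on a parameter and $X(0)$ does not. If the derivative $A'$ with respect to that parameter is non-negative, then $X'\geq0$. This is Proposition \ref{coop} with $S=A'X$.

\smallskip\noindent\emph{Move} (M1). Apply the observation to (\ref{one}).

\smallskip\noindent\emph{Move} (M2). We pass to sums and differences, in the manner of Ginibre \cite{ginibre}. Let
\[E_\pm=\varphi_a\varphi_b\pm\psi_a\psi_b,\qquad O_\pm=\psi_a\varphi_b\pm\varphi_a\psi_b.\]
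The product rule gives
\begin{equation}\label{two}
\begin{aligned}
\theta E_\pm&=(a\pm b)mO_\pm+(g-3)E_\pm+(g+3)E_\mp,\\
\theta O_\pm&=(a\pm b)mE_\pm+(g-3)O_\pm.
\end{aligned}
\end{equation}
For $a\geq b$, this system is cooperative. So all four series are non-negative and increase with $a-b$. Hence so does $\varphi_a\varphi_b=(E_++E_-)/2$.

\smallskip\noindent\emph{Move} (M3). Let $U=\varphi_a\varphi_b$ and $V=\psi_a\psi_b$. Define $N_1$ and $N_2$ by $\psi_a\varphi_b=aN_1+bN_2$ and $\varphi_a\psi_b=bN_1+aN_2$. Then
\begin{align*}
\theta U&=m\bigl((a^2+b^2)N_1+2abN_2\bigr)+2gU,&\theta N_1&=mU+(g-3)N_1,\\
\theta V&=m\bigl(2abN_1+(a^2+b^2)N_2\bigr)-6V,&\theta N_2&=mV+(g-3)N_2.
\end{align*}
This system is cooperative, and the move increases $ab$.

\smallskip\noindent\emph{Move} (M4). This is the main case. It can be viewed as a coefficientwise relative of the Griffiths--Hurst--Sherman inequality \cite{ghs}.

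The three parameters are distinct as soon as the move has begun, so by continuity we can assume that $a_1<a_2<a_3$. Below, $\{i,j,l\}=\{1,2,3\}$, and $\varphi_i,\psi_i$ stand for $\varphi_{a_i},\psi_{a_i}$. Put
\[\sigma=a_1+a_2+a_3,\qquad w_i=\frac1{(a_i-a_j)(a_i-a_l)},\qquad\partial=\sum_iw_i\frac{\partial}{\partial a_i}.\]
We have $\sum w_i=\sum w_ia_i=0$, $\sum w_ia_i^2=1$, and $w_3>0$. So the move has direction $-\partial$, and we must prove that $\partial(\varphi_1\varphi_2\varphi_3)\leq0$.

Let $U=\varphi_1\varphi_2\varphi_3$, $P_i=\psi_i\varphi_j\varphi_l$, $Q_i=\varphi_i\psi_j\psi_l$, and $V=\psi_1\psi_2\psi_3$. For a triple $N=(N_1,N_2,N_3)$, write $(LN)_i=a_jN_l+a_lN_j$ and $[N]=\sum w_iN_i$. The product rule gives
\begin{equation}\label{three}
\begin{aligned}
\theta U&=m\textstyle\sum_i a_iP_i+3gU,\\
\theta P_i&=m\bigl(a_iU+(LQ)_i\bigr)+(2g-3)P_i,\\
\theta Q_i&=m\bigl(a_iV+(LP)_i\bigr)+(g-6)Q_i,\\
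\theta V&=m\textstyle\sum_i a_iQ_i-9V.
\end{aligned}
\end{equation}
We first show that $\Phi=-[P]$ and $\Omega=[Q]$ are non-negative. We then show that applying $-\partial$ to (\ref{three}) adds only multiples of $\Phi$ and $\Omega$ to it, and finally that these have a non-negative effect on $U$.

\emph{Step 1.} We have $w_ia_j+w_ja_i=w_l(2a_l-\sigma)$. So with $\tau=\sigma-2a_1>0$,
\[[LN]=\sum_iw_i(2a_i-\sigma)N_i=-\tau[N]+2\,\frac{N_3-N_2}{a_3-a_2}.\]
The series $O=2(\psi_3\varphi_2-\varphi_3\psi_2)/(a_3-a_2)$ is non-negative by (\ref{two}), and (\ref{three}) yields
\begin{align*}
\theta\Phi&=\tau m\Omega+(2g-3)\Phi+m\psi_1O,\\
\theta\Omega&=\tau m\Phi+(g-6)\Omega+m\varphi_1O.
\end{align*}
By Proposition \ref{coop}, we have $\Phi\geq0$ and $\Omega\geq0$.

\emph{Step 2.} For a triple $N$ that depends on the parameters, let $N(z)$ be the polynomial of degree at most two with $N(a_i)=N_i$. Its coefficient of $z^2$ is $[N]$. Let $\dot N_i$ be obtained by applying $\partial$ to the coefficients of $N(z)$, and then setting $z=a_i$.

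For a polynomial $H$ of degree at most three, $\sum w_iH'(a_i)$ is three times its coefficient of $z^3$. Therefore,
\begin{equation}\label{dot1}
\partial\sum N_i=\sum\dot N_i,\qquad\partial\sum a_iN_i=\sum a_i\dot N_i+3[N].
\end{equation}
Let $\chi(z)=\prod(z-a_i)$. Then $\partial\sigma=0$, and $\partial\chi(z)=-1$ by Lagrange interpolation. Furthermore,
\[(LN)(z)=(2z-\sigma)N(z)-2[N]\chi(z)+(\sigma-z)\sum N_i-\sum a_iN_i,\]
since the right-hand side has degree at most two and the correct value at each $a_i$. Applying $\partial$ and setting $z=a_i$, we get
\begin{equation}\label{dot2}
(LN)^{\textstyle\cdot}_i=(L\dot N)_i-[N].
\end{equation}
Note also that the triples $(a_iU)$ and $(a_iV)$ are interpolated by $zU$ and $zV$. It follows from (\ref{dot1}) and (\ref{dot2}) that $X=-(\partial U,\dot P,\dot Q,\partial V)$ satisfies (\ref{three}) with the terms
\[3m\Phi,\qquad m\Omega,\qquad-m\Phi,\qquad-3m\Omega\]
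added to its four lines, respectively. Also, $X(0)=0$.

\emph{Step 3.} By linearity, $X=X^{(1)}+X^{(2)}+X^{(3)}$, where $X^{(i)}$ vanishes at $0$ and solves (\ref{three}) with $m\Phi$, $m\Omega$, $-m\Phi$, $-m\Omega$ added only to the equations for $U$, $P_i$, $Q_i$, $V$. Fix $i$, let $a_j>a_l$, and use the eight coordinates
\[U\pm Q_i,\qquad P_i\pm V,\qquad P_j\pm P_l,\qquad Q_l\pm Q_j.\]
These correspond to the products $\varphi_iE_\pm$, $\psi_iE_\pm$, $\varphi_iO_\pm$, $\psi_iO_\pm$, where $E_\pm$ and $O_\pm$ are formed from $a_j$ and $a_l$. So in these coordinates, the matrix of (\ref{three}) is $A_1\otimes I+I\otimes A_2$, where $A_1$ and $A_2$ are the matrices of (\ref{one}) and (\ref{two}). This matrix is cooperative. The added terms become $2m\Phi$ for $U-Q_i$, $2m\Omega$ for $P_i-V$, and zero for the other six coordinates. By Step 1 and Proposition \ref{coop}, all eight coordinates of $X^{(i)}$ are non-negative. Its $U$-component is the average of two of them. Summing over $i$, we get $-\partial U\geq0$.
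\end{proof}

\subsection{Why the four moves suffice}
The argument below adapts one of Brady \cite{brady}, who treated sequences with equal sums and equal sums of squares.

\begin{proof}[Proof of Theorem \ref{main}]
Pad the types $\lambda$ of $q$ and $\mu$ of $q'$ with zeros to $k$ parts, and let $a_i=|\lambda_i-1/2|$ and $b_i=|\mu_i-1/2|$. For integers $d\geq 0$ and for $R\geq1/2$, we have $f_R(|d-1/2|)=f_{R+1/2}(d)-d+1/4$. For $R\leq1/2$, the difference $\sum f_R(b_i)-\sum f_R(a_i)$ is proportional to $R$. Hence $\mathbf a\tod\mathbf b$. As $u$ has non-negative coefficients in $x$, Lemma \ref{gauge} reduces our task to showing that $\prod\varphi_{a_i}\leq\prod\varphi_{b_i}$.

Consider the vectors $\mathbf c\in[1/2,\infty)^k$ for which
\[\mathbf c\tod\mathbf b\qquad\text{and}\qquad\prod\varphi_{a_i}\leq\prod\varphi_{c_i}.\]
They form a compact set that contains $\mathbf a$. Choose $\mathbf c$ in this set so that $\sum(c_i+e^{-c_i})$ is maximal. Each of the four moves strictly increases this sum, because $1-e^{-a}$ is strictly increasing, strictly concave, and zero at $0$. We claim that $\mathbf c$ is a rearrangement of $\mathbf b$, which will prove the theorem.

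Let $\Gamma(R)=\sum f_R(b_i)-\sum f_R(c_i)\geq0$. This function is continuously differentiable and piecewise quadratic. It is proportional to $R$ on $[0,1/2]$ and constant for large $R$. Away from the entries of $\mathbf b$ and $\mathbf c$,
\[\Gamma''(R)=2\,\#\{i:c_i>R\}-2\,\#\{i:b_i>R\}.\]
If $\Gamma$ is identically zero, our claim follows. Otherwise, let $(R_0,R_1)$ be the last maximal interval on which $\Gamma>0$, where $R_1$ may be infinite. Note that $\Gamma'$ vanishes at $R_1$, or for all large $R$ if $R_1=\infty$. We look for entries to move.
\begin{enumerate}
\item[(a)] Let $R_0>0$. Then $R_0\geq1/2$ and $\Gamma(R_0)=\Gamma'(R_0)=0$. So $\Gamma''\geq2$ just after $R_0$, and $\Gamma''\leq-2$ later in the interval. Hence at least two entries of $\mathbf c$ lie in $(R_0,R_1)$. Select two.
\item[(b)] Let $R_0=0$. Then $\Gamma'>0$ and $\Gamma''=0$ on $(0,1/2)$, and $\Gamma''\leq-2$ later in the interval. Hence an entry of $\mathbf c$ lies in $(R_0,R_1)$. Select one.
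\item[(c)] If $R_1<\infty$, then $\Gamma=0$ after $R_1$, and $\Gamma''\geq2$ just before it. So $R_1$ is an entry of $\mathbf c$, and $\Gamma(R)\geq(R_1-R)^2$ just before $R_1$.
\end{enumerate}
If $R_1=\infty$, apply a small move (M2) or (M1) to the selected entries. If $R_1<\infty$, apply a small move (M4) or (M3) to the selected entries together with the entry $R_1$. All entries remain at least $1/2$. We check that $\Gamma$ remains non-negative.

At the left end, in case (a), the move preserves the sum, so $\Gamma$ is unchanged below the moved entries. In case (b), the sign of $\Gamma$ on $(0,1/2]$ is that of $\Gamma(1/2)$, which remains positive. At the right end, if $R_1=\infty$, then $\Gamma$ is eventually a positive constant, and it changes by a uniformly small amount. If $R_1<\infty$, then the move preserves the sum of squares and replaces $R_1$ by some $R_1-\epsilon$. So above the selected entries, $\Gamma$ changes by $(R_1-\epsilon-R)_+^2-(R_1-R)_+^2$. By (c), it remains non-negative near and after $R_1$. What is left is a compact subinterval of $(R_0,R_1)$, where $\Gamma$ remains positive if the move is small enough.

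By Lemma \ref{moves}, the new vector is still in our compact set. This contradicts the choice of $\mathbf c$.
\end{proof}

\section{Towards a Necessary and Sufficient Condition}
The converse of Theorem \ref{main} is false.

\begin{example}
Let $q$ and $q'$ have types $\lambda=(3^6,1^4)$ and $\mu=(4^2,2^7)$. Then
\[s_\mu-s_\lambda=(1+y)^6(y+8y^2+26y^3+50y^4+68y^5+61y^6+25y^7),\]
so $q\preceq q'$. However, $\sum f_{5/2}(\lambda_i)=56.5$ and $\sum f_{5/2}(\mu_i)=55.5$.
\end{example}

\subsection{A criterion with an error term}
For patterns $q$ and $q'$ of length $k$ and types $\lambda$ and $\mu$, define
\[\eta(q,q')=\inf_{y>0}\frac{\log s_\mu(y)-\log s_\lambda(y)}{\log(1+y)}.\]
So $\eta\geq0$ just means that $s_\lambda(y)\leq s_\mu(y)$ for all real $y>0$. Let $\alpha$ and $\beta$ be what is left of $\lambda$ and $\mu$ after their common parts are cancelled, and write $M(\alpha)=\sum\binom{\alpha_i}2$.

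\begin{theorem}\label{criterion}
If $q\preceq q'$, then $\eta(q,q')\geq0$. If $\eta(q,q')\geq M(\alpha)M(\beta)/k$, then $q\preceq q'$.
\end{theorem}

The second statement rests on a lemma that estimates coefficients by values.

\begin{lemma}\label{sandwich}
Let $s(y)=\prod(1+\rho_iy)$, where $\rho_i\geq1$ and $\sum\rho_i\leq M$. Then for all $j\geq0$,
\[s\Bigl(\frac j{k+M}\Bigr)\leq\binom{k+j-1}{j}^{-1}[u^j]\frac{s(F)}{(1-u)^k}\leq s\Bigl(\frac jk\Bigr).\]
\end{lemma}

\begin{proof}
We use induction on the number of factors, the case $s=1$ being trivial. Let $G=s(F)/(1-u)^k$, and let $G_i$ be obtained from $G$ by replacing the factor $1+\rho_iF$ by $1+F$. As $uF'(u)=F(1+F)$, we have $uG'=F(kG+\sum\rho_iG_i)$. Since $0\leq G_i\leq G$, this gives $kFG\leq uG'\leq(k+M)FG$. That is,
\[\frac j{k+M}[u^j]G\leq[u^j]FG\leq\frac jk[u^j]G.\]
So a further factor $1+\rho F$ multiplies $[u^j]G$ by a number between $1+\rho j/(k+M)$ and $1+\rho j/k$.
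\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
As $x$ runs over $(0,1/4)$, the value of $F$ runs over all positive numbers. So the first statement follows from Proposition \ref{product}.

For the second, let $\epsilon=M(\beta)/k$. By (\ref{roots}) and Bernoulli's inequality, for all real $y\geq0$ we have
\[s_\alpha((1+\epsilon)y)\leq s_\alpha(y)^{1+\epsilon}\leq s_\alpha(y)(1+y)^{\epsilon M(\alpha)}\leq s_\beta(y).\]
Take $y=j/(k+M(\beta))$, so that $(1+\epsilon)y=j/k$. Lemma \ref{sandwich} now shows that $s_\alpha(F)/(1-u)^k\leq s_\beta(F)/(1-u)^k$ as series in $u$. Multiplying by $Cu^k$ and by the factors $s_d(F)$ of the common parts, we get $T_q\leq T_{q'}$.
\end{proof}

\subsection{Why the error term cannot be omitted}
One might hope that $q\preceq q'$ is always equivalent to $\eta\geq0$. The next theorem disproves this. It also answers Question 2 of \cite{bona}, which asks whether a pattern that is ahead of another for one value of $n$ must stay ahead.

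\begin{theorem}\label{signs}
Let $\epsilon_1,\ldots,\epsilon_J$ be any signs, with $\epsilon_1$ positive. Then there are patterns $q$ and $q'$ of the same length $k$ so that $\eta(q,q')\geq0$, and $t_{k+j}(q')-t_{k+j}(q)$ has sign $\epsilon_j$ for $1\leq j\leq J$.
\end{theorem}

\begin{proof}
The idea is to use $J+1$ very large parts, for which $s_d$ is close to a Bessel function, and to perturb them.

By the product formula for the Bessel function of order one, the series $B(z)=\sum_jz^j/(j!(j+1)!)$ equals $\prod_\nu(1+c_\nu z)$, with all $c_\nu>0$. For a polynomial $K(z)=\prod_{i=1}^{J+1}(1+A_iz)=\sum\kappa_jz^j$, let
\[b_j(K)=[z^j]\prod_iB(A_iz)=[z^j]\prod_\nu K(c_\nu z).\]
This is $\kappa_j\sum_\nu c_\nu^j$ plus a polynomial in $\kappa_1,\ldots,\kappa_{j-1}$.

Fix distinct positive numbers $A_i$. We can choose $\delta_1>0,\delta_2,\ldots,\delta_J$ one by one so that for $j\leq J$, the derivative of $b_j$ at $K$ in the direction $\delta(z)=\sum_{i=1}^{J+1}\delta_iz^i$ has sign $\epsilon_j$. Then we choose $\delta_{J+1}>0$ so large that $\delta(z)>0$ for all $z>0$. After scaling $\delta$ down, we have $K+\delta=\prod(1+A_i'z)$ with all $A_i'>0$, and $b_j(K+\delta)-b_j(K)$ has sign $\epsilon_j$.

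For large $L$, let the types $\lambda$ and $\mu$ of $q$ and $q'$ consist of the parts $\lfloor L\sqrt{A_i}\rfloor$ and $\lfloor L\sqrt{A_i'}\rfloor$, respectively, together with enough parts 1 to reach a common size $k=O(L)$. We have $t_{k+j}(q)=[x^j]\,C(F/x)^ks_\lambda(F)$. Put $x=z/L^2$ and let $L\to\infty$. Coefficientwise, $C(F/x)^k\to1$, and $s_\lambda(F)\to\prod B(A_iz)$ by (\ref{sd}). So $t_{k+j}(q)/L^{2j}\to b_j(K)$, and likewise $t_{k+j}(q')/L^{2j}\to b_j(K+\delta)$. This gives the required signs.

It remains to show that $\eta\geq0$. Let $K_\lambda(z)=\prod(1+\lambda_i(\lambda_i-1)z)$. The polynomials $(K_\mu-K_\lambda)(z/L^2)/z$ have degree at most $J$. They tend to $\delta(z)/z$, which has degree $J$ and is positive on $[0,\infty)$. So for large $L$, we have $K_\lambda(z)<K_\mu(z)$ for all $z>0$.

Now fix $y>0$, and let $u_0=y/(1+y)$. Solving (\ref{ode}) by iterated integration, we see that $Y(u_0)$ is a power series in $A$ whose $j$th coefficient lies between $0$ and $(1-u_0)^{-2j}/(j!(j+1)!)$. So it is an entire function of $A$ of order at most $1/2$. If $Y(u_0)=0$, then multiplying (\ref{ode}) by $\overline Y$ and integrating gives
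\[-\int_0^{u_0}u^2|Y'|^2\,du=A\int_0^{u_0}\frac{u|Y|^2}{(1-u)^2}\,du,\]
so $A<0$. By Hadamard's factorization theorem, there are numbers $\gamma_\nu>0$, depending only on $y$, so that $s_d(y)=\prod_\nu(1+d(d-1)\gamma_\nu)$ for all $d$. Hence $s_\lambda(y)=\prod_\nu K_\lambda(\gamma_\nu)\leq\prod_\nu K_\mu(\gamma_\nu)=s_\mu(y)$.
\end{proof}

\section{Asymptotic Enumeration}
We now count the pairs to which our results apply.

\begin{theorem}\label{random}
Choose $q$ and $q'$ independently and uniformly among the $C_k$ patterns of length $k$, and let $k\to\infty$.
\begin{enumerate}
\item[(a)] With probability tending to $1$, we have $q\preceq q'$ if and only if $s_{\lambda(q)}(y)\leq s_{\lambda(q')}(y)$ for all real $y>0$.
\item[(b)] The probability that $q$ and $q'$ are comparable in $\preceq$ has a limit, which is at most $3/4$.
\item[(c)] The probability that their types are comparable in $\tod$ is eventually larger than $0.676$.
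\item[(d)] The probability that their types are comparable in dominance, or in refinement, tends to $0$.
\end{enumerate}
\end{theorem}

As $0.676>0.9\cdot3/4$, this justifies the figure of 90 percent in the Introduction.

Let $\xi$ take the value $d\geq0$ with probability $2^{-d-1}$. For real functions on the non-negative integers, put
\[\langle f,f'\rangle=\Cov(f(\xi),f'(\xi))-\tfrac12\Cov(f(\xi),\xi)\Cov(f'(\xi),\xi).\]
As $\xi$ has variance 2, the number $\|f\|^2=\langle f,f\rangle$ is the squared $L^2$-distance from $f(\xi)$ to the affine functions of $\xi$. Let $Z(f)$ be centered jointly normal variables with these covariances. Let $\Delta_k(f)$ be the sum of $f$ over all outdegrees in the tree of $q'$, minus the same sum for $q$, divided by $\sqrt{2k}$. Write $\one_d$ for the indicator function of $d$. The central limit theorem for outdegrees in conditioned Galton--Watson trees \cite[Section 2]{fringe}, applied to our two trees, says the following.

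\begin{fact}\label{clt}
The variables $\Delta_k(\one_d)$, $d\geq0$, converge jointly in distribution to the variables $Z(\one_d)$.
\end{fact}

We also need a tail estimate. By the cycle lemma, the multiset of outdegrees is distributed as the multiset of parts of a uniform weak composition of $k$ into $k+1$ parts. For $d\leq k$, a given part is at least $d$ with probability $\pi_d=\prod_{i=0}^{d-1}\frac{k-i}{2k-i}\leq2^{-d}$, and $\pi_d=0$ for $d>k$. Two given parts are both at least $d$ with probability $\pi_{2d}\leq\pi_d^2$. So the number of parts that are at least $d$ has variance at most $(k+1)2^{-d}$. Therefore,
\begin{equation}\label{tail}
\mathbb E|\Delta_k(\one_d)|=O(2^{-d/2}),\quad\text{uniformly in }k.
\end{equation}
It follows by truncation that $\Delta_k(f)$ converges in distribution to $Z(f)=\sum_df(d)Z(\one_d)$ whenever $f$ has values in a separable Banach space and grows at most polynomially.

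\begin{proof}[Proof of Theorem \ref{random}]
(a) Let $\ell_d(y)=\log s_d(y)/\log(1+y)$. By (\ref{roots}), this function extends continuously to $[0,\infty]$, with
\[0\leq\ell_d(y)\leq\binom d2,\qquad\ell_d(0)=\binom d2,\qquad\ell_d(\infty)=(d-1)_+.\]
As $\ell_0=\ell_1=0$ and $\ell_2=1$, the variable $\eta(q,q')/\sqrt{2k}$ converges in distribution to
\[\eta_\infty=Z(\one_2)+\min_{0\leq y\leq\infty}\sum_{d\geq3}\ell_d(y)Z(\one_d).\]
The functions with $f(0)=f(1)=0$ and $f(2)=1$ are bounded away from the affine functions. So $Z(\one_2)$ has positive conditional variance given all $Z(\one_d)$ with $d\geq3$, and hence $\eta_\infty$ has no atoms. On the other hand, (\ref{tail}) shows that $M(\alpha)+M(\beta)$ has expectation $O(\sqrt k)$, so $M(\alpha)M(\beta)/k$ is bounded in probability. Therefore, the probability that $0\leq\eta\leq M(\alpha)M(\beta)/k$ tends to $0$, and Theorem \ref{criterion} proves (a).

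(b) By (a) and symmetry, the limit exists and equals $2\,\mathbb P(\eta_\infty>0)$. For positive integers $R$, let
\[e_R(d)=\binom d2-\binom{(d-R)_+}2,\qquad e_\infty(d)=\binom d2.\]
Then $e_1(d)=\ell_d(\infty)$ and $e_\infty(d)=\ell_d(0)$. So the limit is at most the probability that $Z(e_1)$ and $Z(e_\infty)$ have the same sign.

Let $c(R,S)$ be the inner product of $\binom{(d-R)_+}2$ and $\binom{(d-S)_+}2$. Since $\xi$ is memoryless and $\mathbb E\binom\xi j=1$ for all $j$, for $0\leq R\leq S$ we find
\begin{multline}\label{cov}
c(R,S)=2^{-S}\left(13+5(S-R)+\binom{S-R}2\right)\\-2^{-R-S}\left(1+\frac{(R+4)(S+4)}2\right).
\end{multline}
This gives $\|e_1\|^2=1/8$, $\|e_\infty\|^2=4$ and $\langle e_1,e_\infty\rangle=1/2$, so the angle between $e_1$ and $e_\infty$ is $\pi/4$. Two centered jointly normal variables at angle $\omega$ have opposite signs with probability $\omega/\pi$. This proves (b).

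(c) The second difference of $e_R$ at $d\geq1$ is $1$ if $d\leq R$, and $0$ otherwise. For real $R\geq 0$, the second differences of $f_R$ are non-negative, non-increasing and eventually zero. So on the integers, $f_R$ is a non-negative combination of $e_1,e_2,\ldots$ plus a linear function, and $\Delta_k$ vanishes on linear functions. Hence the two types are comparable in $\tod$ if all the $\Delta_k(e_R)$ have the same sign.

Let $N$ be the number of sign changes in $Z(e_1),Z(e_2),\ldots$. Almost surely, this sequence converges to $Z(e_\infty)\neq0$. Working in the Banach space of convergent sequences, we see that the lower limit of the probability in (c) is at least $\mathbb P(N=0)$.

Let $\omega_R$ be the angle between $e_R$ and $e_{R+1}$, so that $\mathbb EN=\sum\omega_R/\pi$. Formula (\ref{cov}) gives the following values.
\[\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccccc}
R&1&2&3&4&5\\\hline
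\|e_R\|^2&\frac18&\frac9{16}&\frac{157}{128}&\frac{495}{256}&\frac{5229}{2048}\\
\langle e_R,e_{R+1}\rangle&\frac14&\frac{13}{16}&\frac{195}{128}&\frac{1131}{512}&\\
\text{upper bound on }\omega_R&0.340&0.210&0.147&0.108&
\end{array}\]
For $R\geq5$, we have $\|e_{R+1}\|^2\geq4-2c(0,6)>2.8$, while $e_{R+1}-e_R=(d-R-1)_+$ has squared norm at most $3\cdot2^{-R-1}$. So $\omega_R\leq\arcsin\sqrt{3\cdot2^{-R-1}/2.8}\leq1.04\cdot2^{-(R+1)/2}$. Adding up, we get $\sum\omega_R<1.25$. We saw in (b) that $N$ is odd with probability $1/4$. Therefore,
\[\mathbb P(N\geq1)\leq\frac{\mathbb EN+\mathbb P(N\text{ is odd})}2\leq\frac{1.25}{2\pi}+\frac18<0.324.\]

(d) Let $g_R(d)=(d-R)_+$ for positive integers $R$. These functions are convex, so if the types are comparable in dominance, then the numbers $\Delta_k(g_R)$ are all non-negative or all non-positive. For fixed $R$ and $S\to\infty$, we have $\langle g_R,g_S\rangle=O(S2^{-S})$ and $\|g_S\|^2\sim3\cdot2^{-S}$. So for every $j$, we can find $j$ of the variables $Z(g_R)$ whose correlations are as small as we like. They have the same sign with probability close to $2^{1-j}$. As $j$ is arbitrary, (d) follows.
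\end{proof}

\section{Further Directions}
We have determined $\preceq$ for almost all pairs, but not for all of them. Theorem \ref{signs} suggests that the remaining pairs have no simple description. There may still be an efficient test.

\begin{question}
Can it be decided in time polynomial in $k$ whether $q\preceq q'$?
\end{question}

Our proof of Theorem \ref{main} passes through real parameters, for which there is nothing to count.

\begin{question}
If $\lambda(q)\tod\lambda(q')$, is there a natural injection from the copies of $q$ to the copies of $q'$ in the 132-avoiding permutations of length $n$?
\end{question}

Finally, the limiting proportion of comparable pairs lies between $0.676$ and $0.75$. What is its value?

\end{document}
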